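\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Categorical sequences and open covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The categorical sequence $\sigma_X$ records the dimensions in which the
Lusternik--Schnirelmann category of the skeleta of $X$ increases.
Nendorf, Scoville and Strom proved that $\sigma_X$ is superadditive and
that, for simply-connected $X$, each finite value is the degree of a
nonzero cohomology class and each case of equality yields a nonzero cup
product. We give one short proof of all three statements. It starts from
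the definition of category by open covers, and its deepest ingredient is
the relative Hurewicz theorem. No finiteness or set-theoretical
hypothesis is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A subset of a space $X$ is \emph{categorical} if its inclusion into $X$ is
nullhomotopic. The \emph{Lusternik--Schnirelmann category} $\cat_X(Z)$ of
a subspace $Z$ is one less than the number of relatively open categorical
sets needed to cover $Z$, and $\cat(X)=\cat_X(X)$.

The study of how category changes as cells are attached goes back to
Berstein and Hilton \cite{BH}. Building on work of Strom \cite{Strom},
Nendorf, Scoville and Strom \cite{NSS} collected the categories of all the
skeleta $X_m$ of a CW complex into its \emph{categorical sequence}
\[
\sigma_X(k)=\inf\{\,m\geq 0 \mid \cat_X(X_m)\geq k\,\},
\]
where $\inf\varnothing=\infty$. Our purpose is to simplify the proof of
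their main result \cite[Theorem 3.4]{NSS}.

\begin{introthm}
Let $X$ be any space, let $k,l\geq 0$, and write $a=\sigma_X(k)$ and
$b=\sigma_X(l)$. Then
\begin{enumerate}
\item $\sigma_X(k+l)\geq a+b$,
\item if $X$ is simply-connected and $a<\infty$, there is an abelian group
$A$ with $H^a(X;A)\neq 0$, and
\item if $X$ is simply-connected and $\sigma_X(k+l)=a+b<\infty$, there are
abelian groups $A$ and $B$ with a nonzero cup product
\[
H^a(X;A)\otimes H^b(X;B)\to H^{a+b}(X;A\otimes B).
\]
\end{enumerate}
\end{introthm}

\noindent
In \cite{NSS} the degrees in (c) are printed as $k$, $l$ and $k+l$. This is
a misprint, as $X=\mathbb{C}\mathrm{P}^2$ with $k=l=1$ shows. The version
above is the one proved and applied there.

The original proof uses different tools for each part. For (a) it appeals
to Whitehead's characterization of category and to a comparison of
$\cat(X_m)$ with $\cat_X(X_m)$, which comes from a connectivity estimate
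for Ganea fibrations. For (b) it constructs special skeleta from a homology
decomposition, assuming a positive answer to Whitehead's Problem when $X$
is not of finite type. For (c) it invokes (b), the Blakers--Massey theorem
and smash products of Eilenberg--Mac\,Lane spaces.

We use none of these. We consider only whether the diagonal of $X_m$ can be
deformed into
\[
W=(X_{a-1}\times X)\cup(X\times X_{b-1}).
\]
If it can, then the categorical covers of $X_{a-1}$ and $X_{b-1}$ pull back
to a cover of $X_m$ by $k+l$ categorical sets. For $m=a+b-1$, cellular
approximation provides the deformation, and this proves (a). For $m=a+b$
there is one obstruction, and a look at the cellular chains shows it to be
a cup product. This proves (c). Part (b) needs no argument of its own,
because it is the case $l=0$ of (c). The same proof applies to products of
any length (Proposition \ref{prop:long}).

The ingredients have a long history. The subcomplex $W$, the count of its
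cells and the use of universal classes in degrees $a$ and $b$ all appear in
\cite{NSS}. Pulling back open sets along a deformed diagonal is the usual
way of passing from Whitehead's definition of category to the classical
one. Lemma \ref{lem:deform} is the first step of Eilenberg's obstruction
theory \cite{Eilenberg}; we prove it in full. Cup products occur as primary
obstructions in the work of Schwarz \cite{Schwarz}; see also James
\cite{James}. Oprea and Strom \cite{OS} studied the growth of more general
invariants by means of complements of skeleta. From that viewpoint (a) also
has a quick proof, since removing the $(a-1)$--skeleton from a simplicial
complex of dimension $a+b-1$ leaves a space of homotopy dimension less than
$b$ (see Dranishnikov \cite[Proposition 2.4]{Dranishnikov}). That count
requires a triangulation and does not give (b) or (c). Our contribution is
the reduction of the whole theorem to a single elementary deformation.

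\section{Preliminaries}

This section lists the textbook facts that we use and proves a lemma on
deforming maps into a subcomplex.

\subsection{Basics}

Our spaces are nonempty CW complexes, with any number of cells. As in
\cite{NSS}, a general space is studied through a CW replacement. Products
carry the CW topology, $\Delta\colon X\to X\times X$ is the diagonal,
$X_{-1}=\varnothing$, and $C_*(X)$ is the integral cellular chain complex.

Besides cellular approximation and the homotopy extension property, we need
the following facts (see Hatcher \cite[Proposition A.5 and Sections 3.B,
4.1, 4.2]{Hatcher}).
\begin{itemize}
\item A subcomplex is a deformation retract of some open neighborhood.
\item A simply-connected complex is homotopy equivalent to one whose
$1$--skeleton is a point.
\item The cup product of the classes of cellular cocycles $u$ and $v$ is
$\Delta^*[u\times v]$. Here, up to a conventional sign,
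$(u\times v)(e\times e')=u(e)\otimes v(e')$, a cochain being zero on cells
of the wrong dimension.
\item (Relative Hurewicz theorem.) If $n\geq 2$, the pair $(Y,W)$ is
$(n-1)$--connected and $W$ is simply-connected, then
$\pi_n(Y,W,w)\to H_n(Y,W)$ is an isomorphism for every $w\in W$.
\end{itemize}

\subsection{Deformation into a subcomplex}

Fix $n\geq 2$ and a CW pair $(Y,W)$ of simply-connected complexes with
$Y_{n-1}\subseteq W$. Any map $f\colon(K,K_{n-1})\to(Y,W)$ determines a
cellular cocycle
\[
c_f\colon C_n(K)\longrightarrow C_n(K)/\partial C_{n+1}(K)=H_n(K,K_{n-1})
\xrightarrow{\ f_*\ }H_n(Y,W).
\]

\begin{lem}\label{lem:deform}
If $\dim K\leq n$ and $c_f$ is a coboundary, then $f$ is homotopic to a map
into $W$.
\end{lem}

\begin{proof}
Write $c_f=d\circ\partial$ with $d\colon C_{n-1}(K)\to H_n(Y,W)$. We build
a homotopy $F\colon I\times K\to Y$ that starts at $f$ and is stationary on
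$K_{n-2}$.

For an $(n-1)$--cell $e$, these conditions prescribe a map $J\to W$ on the
union $J$ of the bottom and sides of the prism $P=I\times D^{n-1}$ over
$e$. By the Hurewicz theorem, some map $(P,\partial P)\to(Y,W)$ represents
$-d(e)$. Since $J$ is contractible and $W$ is connected, any two maps
$J\to W$ are homotopic. By homotopy extension, first over $\partial P$ in
$W$ and then over $P$ in $Y$, we may therefore take the representative to
have the prescribed values on $J$. Use it to define $F$ on $I\times e$.
Having done this for every $e$, extend $F$ over $I\times K$ by homotopy
extension, and let $g$ be the map at time $1$.

Now $F$ carries the $(n-1)$--skeleton of $I\times K$ into $W$, so the
cocycle $c_F$ is defined. For each $n$--cell $e$ of $K$ we have
$\partial(I\times e)=1\times e-0\times e-I\times\partial e$, and hence
\[
0=c_F(\partial(I\times e))=c_g(e)-c_f(e)+d(\partial e)=c_g(e).
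\]
By the Hurewicz theorem again, the restriction of $g$ to each $n$--cell is
zero in $\pi_n(Y,W)$, so it deforms into $W$ relative to its boundary.
Together these deformations carry $g$ into $W$.
\end{proof}

\section{Categorical sequences}

In this section we express $\sigma_X$ in terms of open covers. We count the
empty set as categorical. A cover of a skeleton restricts to the lower
skeleta, so for $m\geq -1$ the definition says that
\begin{equation}\label{eq:def}
m<\sigma_X(k)\iff
X_m\text{ is a union of $k$ categorical sets that are open in }X_m .
\end{equation}
Clearly $\sigma_X$ is nondecreasing and $\sigma_X(0)=0$.

\begin{lem}\label{lem:covers}
Let $X$ be a CW complex.
\begin{enumerate}
\item If $Z\subseteq X$ and $f\colon Z\to X$ is homotopic to the inclusion,
then $f^{-1}(U)$ is categorical whenever $U$ is.
\item If $m<\sigma_X(k)$, then $X_m$ is covered by $k$ categorical sets
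that are open in $X$.
\item The sequence $\sigma_X$ depends only on the homotopy type of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion of $f^{-1}(U)$ is homotopic to the restriction of $f$, which
factors through $U$. This proves (a). For (b), pull back the cover in
\eqref{eq:def} along a deformation retraction of an open neighborhood onto
$X_m$, and apply (a).

For (c), let $f\colon X\to X'$ be a cellular homotopy equivalence with
homotopy inverse $g$. If $U$ is categorical in $X'$, then the inclusion of
$f^{-1}(U)$ is homotopic to the restriction of $g\circ f$, which is
nullhomotopic. Since $f(X_m)\subseteq X'_m$, we get
$\sigma_X\geq\sigma_{X'}$ from \eqref{eq:def}, and equality follows by
symmetry.
\end{proof}

\section{Inequalities and cup products}

We now prove the theorem, and then give an example and an extension.

\subsection{The main theorem}

\begin{thm}[Nendorf--Scoville--Strom]\label{thm:main}
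Let $X$ be any space, let $k,l\geq 0$, and write $a=\sigma_X(k)$ and
$b=\sigma_X(l)$. Then
\begin{enumerate}
\item $\sigma_X(k+l)\geq a+b$,
\item if $X$ is simply-connected and $a<\infty$, there is an abelian group
$A$ with $H^a(X;A)\neq 0$, and
\item if $X$ is simply-connected and $\sigma_X(k+l)=a+b<\infty$, there are
abelian groups $A$ and $B$ with a nonzero cup product
\[
H^a(X;A)\otimes H^b(X;B)\to H^{a+b}(X;A\otimes B).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Since $\sigma_X$ is nondecreasing, we may assume that $n=a+b$ is finite. If
$X$ is simply-connected, Lemma \ref{lem:covers}(c) lets us assume also that
$X_1$ is a point. Put $W=(X_{a-1}\times X)\cup(X\times X_{b-1})$. We claim
that
\begin{equation}\label{eq:key}
\text{if $\Delta|_{X_m}$ is homotopic to a map into $W$, then }
m<\sigma_X(k+l).
\end{equation}
Indeed, by Lemma \ref{lem:covers}(b) there are open categorical subsets
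$U_1,\dots,U_k$ of $X$ covering $X_{a-1}$, and $V_1,\dots,V_l$ covering
$X_{b-1}$. If $\Delta|_{X_m}\simeq(f,g)$ and $(f,g)$ takes values in $W$,
then the $k+l$ open sets $f^{-1}(U_i)$ and $g^{-1}(V_j)$ cover $X_m$. They
are categorical by Lemma \ref{lem:covers}(a), which proves \eqref{eq:key}.

Let $D\colon X\to X\times X$ be a cellular approximation to $\Delta$. The
cells outside $W$ are the products $e\times e'$ with $\dim e\geq a$ and
$\dim e'\geq b$. Therefore
$D(X_{n-1})\subseteq(X\times X)_{n-1}\subseteq W$, and \eqref{eq:key}
gives (a).

Next we prove (c). If $n=0$, take the product $1\smile 1=1$. Otherwise
$n\geq 2$, since $X_1=X_0$ prevents $\sigma_X$ from taking the value $1$.
Both $W$ and $X\times X$ have a single point as $1$--skeleton, so they are
simply-connected. Write $C_i=C_i(X)$ and consider the quotient maps
\[
u\colon C_a\to A=C_a/\partial C_{a+1}
\qquad\text{and}\qquad
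v\colon C_b\to B=C_b/\partial C_{b+1},
\]
which are cocycles. The cellular chain complex of $(X\times X,W)$ vanishes
below degree $n$, and in degrees $n+1$ and $n$ it is
\[
(C_{a+1}\otimes C_b)\oplus(C_a\otimes C_{b+1})
\xrightarrow{\ (\partial\otimes 1,\ \pm1\otimes\partial)\ }
C_a\otimes C_b .
\]
So $H_n(X\times X,W)=A\otimes B$, and the projection
$C_n(X\times X)\to H_n(X\times X,W)$ is the cocycle $u\times v$. Thus
$c_D=(u\times v)\circ D_*$ represents $[u]\smile[v]$. If this product were
zero, Lemma \ref{lem:deform} would deform $D|_{X_n}$ into $W$, and
\eqref{eq:key} would give $\sigma_X(k+l)>n$, contrary to hypothesis.

Finally, $\sigma_X(k+0)=\sigma_X(k)+\sigma_X(0)$. So (c) with $l=0$ gives a
nonzero class of degree $a$, which proves (b).
\end{proof}

\begin{rem}
This proof takes place in ZFC. The set-theoretical assumption can also be
removed from the original argument: the proof of \cite[Lemma 1.3]{NSS} has
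$\mathrm{Ext}(H_{n-1}(X),A)=0$ for \emph{all} $A$, and this already makes
$H_{n-1}(X)$ projective, hence free.
\end{rem}

The following calculation from \cite[Theorem 7.1]{NSS} uses all three parts
in the form stated here.

\begin{ex}
Let $X$ be a simply-connected finite complex with the integral cohomology
ring $\Lambda(x_3,x_7,x_{11})$ of $Sp(3)$. By (b), the finite values of
$\sigma_X(k)$ for $k\geq 1$ lie in $\{3,7,10,11,14,18,21\}$. So (a) gives
$\sigma_X(2)\geq 7$ and $\sigma_X(4)\geq 14$. Since $x_7^2=0$ and
$H^*(X;A)=H^*(X;\ZZ)\otimes A$, part (c) excludes $\sigma_X(4)=14$. Hence
$\sigma_X(6)\geq 18+7>21$. As $X$ is homotopy equivalent to a
$21$--dimensional complex, $\cat(X)\leq 5$.
\end{ex}

\subsection{Longer products}

The proof does not depend on there being two factors.

\begin{prop}\label{prop:long}
Let $X$ be simply-connected, write $a_i=\sigma_X(k_i)$ for $1\leq i\leq r$,
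and suppose that $\sigma_X(k_1+\dots+k_r)=a_1+\dots+a_r<\infty$. Then there
are abelian groups $A_i$ and classes in $H^{a_i}(X;A_i)$ whose product is
nonzero in $H^*(X;A_1\otimes\dots\otimes A_r)$.
\end{prop}

\begin{proof}
Let $n=a_1+\dots+a_r$. As before, we may assume that $X_1$ is a point and
$n\geq 2$. Let $W\subseteq X^r$ consist of the points with
$x_i\in X_{a_i-1}$ for at least one $i$. It is a simply-connected
subcomplex containing $(X^r)_{n-1}$. Let
$u_i\colon C_{a_i}\to A_i=C_{a_i}/\partial C_{a_i+1}$ be the quotient map.
The cellular chains give $H_n(X^r,W)=A_1\otimes\dots\otimes A_r$, and if
$D$ is a cellular approximation to the diagonal $X\to X^r$, then $c_D$
represents $[u_1]\smile\dots\smile[u_r]$. Were this product zero, Lemma
\ref{lem:deform} would deform $D|_{X_n}$ to a map $(f_1,\dots,f_r)$ into
$W$. For each $i$, pull back along $f_i$ a cover of $X_{a_i-1}$ by $k_i$
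open categorical subsets of $X$. The resulting $k_1+\dots+k_r$ categorical
sets cover $X_n$, contradicting \eqref{eq:def}.
\end{proof}

When every $k_i$ is $1$, this recovers the classical fact that a
simply-connected complex whose category equals its dimension divided by
$\sigma_X(1)$ has a nonzero cup product of that length (see James
\cite{James}).

\begin{thebibliography}{9}

\bibitem{BH}
\textbf{I Berstein}, \textbf{P\,J Hilton}, \emph{Category and generalized
Hopf invariants}, Illinois J. Math. 4 (1960) 437--451

\bibitem{Dranishnikov}
\textbf{A Dranishnikov}, \emph{An upper bound on the LS-category in
presence of the fundamental group}, arXiv:1806.04475

\bibitem{Eilenberg}
\textbf{S Eilenberg}, \emph{Cohomology and continuous mappings}, Ann. of
Math. (2) 41 (1940) 231--251

\bibitem{Hatcher}
\textbf{A Hatcher}, \emph{Algebraic topology}, Cambridge University Press,
Cambridge (2002)

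\bibitem{James}
\textbf{I\,M James}, \emph{On category, in the sense of
Lusternik--Schnirelmann}, Topology 17 (1978) 331--348

\bibitem{NSS}
\textbf{R Nendorf}, \textbf{N Scoville}, \textbf{J Strom},
\emph{Categorical sequences}, Algebr. Geom. Topol. 6 (2006) 809--838,
arXiv:0904.0619

\bibitem{OS}
\textbf{J Oprea}, \textbf{J Strom}, \emph{Lusternik--Schnirelmann category,
complements of skeleta and a theorem of Dranishnikov}, Algebr. Geom. Topol.
10 (2010) 1165--1186

\bibitem{Schwarz}
\textbf{A\,S Schwarz}, \emph{The genus of a fiber space}, Amer. Math. Soc.
Transl. (2) 55 (1966) 49--140

\bibitem{Strom}
\textbf{J Strom}, \emph{Decomposition of the diagonal map}, Topology 42
(2003) 349--364

\end{thebibliography}

\end{document}
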